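\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H^{\infty}}
\newcommand{\Hw}{\mathcal H^{\infty}_{\mathrm w}}
\newcommand{\Hc}{\mathcal H^{\infty,c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{On the compactness theorem for the homogenization of partial integro-differential-algebraic equations: a short proof}
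\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waurick's compactness theorem for evolutionary equations, including the formula for the effective material law, its analyticity at $0$, and the preservation of the range of its leading coefficient. We split off one fixed linear factor from all the material laws. The remaining factors lie in a weakly compact set on which the principal pivot transform is an involution. The compatibility condition of the original theorem is not needed. A closedness condition that is used tacitly in the original proof turns out to be necessary and sufficient for the conclusion.
\end{abstract}

\noindent{\footnotesize\textbf{Mathematics subject classification:} 35B27, 74Q15, 47A56.}

\setcounter{section}{-1}
\section{Introduction}

The coefficients describing a finely mixed material oscillate rapidly. Homogenization theory looks for an effective equation satisfied by the weak limits of the solutions, and asks which properties of the original equations it inherits. For elliptic problems this leads to $G$- and $H$-convergence; see \cite{Tar}.

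Picard \cite{Pic} observed that many time-dependent problems, among them heat conduction, elasticity and electromagnetism, share the form
\[
 (\partial_tM(\partial_t^{-1})+\A)u=f .
\]
Here $\A$ is skew-selfadjoint and the \emph{material law} $M$ is a holomorphic operator-valued function. Waurick \cite[Theorem 4.5]{W16} considered $\A=\diag(A,0)$ on $H_1\oplus H_2$, where $A$ has compact resolvent, and material laws $M_n$ that are analytic at $0$ and whose values $M_n(0)$ have a common range. His theorem provides a $G$-convergent subsequence and a formula for the effective law $N$. It also states that $N$ is analytic at $0$ and that $N(0)$ has the same range as $M_n(0)$. Thus homogenization creates no fractional time derivatives and preserves the division into differential and algebraic unknowns.

The four limits in that formula later became the definition of nonlocal $H$-convergence, or the Schur topology \cite{W18}; see \cite{BW} for a recent account. The closest later work is that of Buchinger, Skrepek and Waurick \cite{BSW}, refined in \cite{BFSW}. They prove compactness in this topology and convergence of the solution operators with no assumptions at $0$. Burazin, Erceg and Waurick \cite{BEW} obtain $G$-compactness, in a larger class of laws, without a compactness assumption on $A$. In our variable, these results concern a disc that has $0$ on its boundary. For the assertions at $0$, which account for most of the work in \cite{W16}, we know of no proof other than the original one.

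We prove all the assertions together in Theorem~\ref{thm:main}, and we drop the compatibility condition that \cite{W16} imposes on $M_n'(0)$. The statement in \cite{W16} does need one correction: the space $\ker M_1(0)+H_2$ must be closed. The original proof uses this without listing it as a hypothesis. It follows from the conclusion (Proposition~\ref{prop:nec}) but not from the listed hypotheses (Example~\ref{exa}). So Theorem~\ref{thm:main} covers every case in which the conclusion of \cite[Theorem 4.5]{W16} is true.

Section~\ref{sec:disc} explains the idea, and Section~\ref{sec:set} fixes the setting. Section~\ref{sec:pre} contains two lemmas on block operators. The theorem and its sharpness are proved in Section~\ref{sec:main}, and Section~\ref{sec:app} checks the closedness condition in the applications. The factorization used in the proof is established in Section~\ref{sec:aux}.

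Hilbert spaces are complex and separable, and inner products are linear in the second argument. We write $\wto$ for weak convergence of vectors and for convergence in the weak operator topology. ``Invertible'' means boundedly invertible.

\section{Discussion of the proof}\label{sec:disc}

For the heat equation with conductivities $\kappa_n$ and Dirichlet boundary conditions,
\[
 \A=\begin{pmatrix}0&\operatorname{div}\\ \operatorname{grad}_0&0\end{pmatrix},\qquad
 M_n(z)=\begin{pmatrix}1&0\\0&z\kappa_n^{-1}\end{pmatrix}
 =\begin{pmatrix}1&0\\0&\kappa_n^{-1}\end{pmatrix}\begin{pmatrix}1&0\\0&z\end{pmatrix}.
\]
The first factor carries the oscillations and is uniformly coercive. The second carries the degeneracy at $z=0$, but it does not depend on $n$ and it leaves $H_2=\ker\A$ invariant.

Our main observation is that such a factorization $M_n=K_nD$ exists in general, on a full disc around $0$, and that $D$ passes unchanged through the limit process. It then suffices to homogenize $K_n$. For this we use the transform $T\mapsto\wh T$ that exchanges the $H_2$-components of argument and value. It preserves a single coercivity inequality, and the effective law is
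\[
 N=\wh L\,D,\qquad\text{where } L=\lim_k\wh K_{n_k}.
\]
Analyticity at $0$ and the kernel of $N(0)$ can be read off from this formula. This replaces the $4\times4$ block expansions, Laurent series and similarity transformations of \cite[Section 6]{W16}. We also need neither of the two preliminary homogenization theorems \cite[Theorems 4.3 and 4.4]{W16}.

The individual tools have a history. The map $T\mapsto\wh T$ is the principal pivot transform \cite{Tsa}, or partial inverse \cite{Spi}. That it is an involution and preserves monotonicity is classical, and the same exchange of variables underlies the formulas for laminates \cite{Tar}. Factors $P+zQ$ with complementary projections are familiar from the local theory of holomorphic operator functions \cite{GS}. The first half of Lemma~\ref{lem:static} is an abstract form of the energy argument of Murat and Tartar \cite{Tar}. Its second half, and the idea of applying it at each frequency, come from \cite[Section 7]{W18} and \cite[Lemma 6.4, Theorem 6.5]{BSW}. We include proofs of all three of our lemmas.

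\section{Setting}\label{sec:set}

Throughout, $H=H_1\oplus H_2$. We write $u=(u_1,u_2)$ for vectors and $T=(T_{ij})$ for operators. We fix $\A=\diag(A,0)$, where $A$ is skew-selfadjoint in $H_1$ and $\operatorname{dom}A$, with the graph norm, embeds compactly into $H_1$.

For open $U\subseteq\C$, let $\Hi(U)$ denote the bounded holomorphic operator-valued functions on $U$; the Hilbert spaces will be clear from the context. Convergence $F_n\to F$ in $\Hw(U)$ means that $\langle\phi,F_n(\cdot)\psi\rangle\to\langle\phi,F(\cdot)\psi\rangle$ locally uniformly for all $\phi,\psi$. The class $\Hc(B(r,r))$ consists of those $M\in\Hi(B(r,r))$ with $\Re z^{-1}M(z)\ge c$ for all $z\in B(r,r)$.

Let $\nu>0$ and $\ell\in\mathbb Z$. The space $H_{\nu,\ell}(\R;H)$ is the Sobolev space of order $\ell$ in time over $L_2(\R,e^{-2\nu t}dt;H)$. The Fourier--Laplace transform identifies it with $L_2(\R,|i\xi+\nu|^{2\ell}d\xi;H)$. In this representation $\partial_t^{-1}$ is multiplication by $z_\xi:=(i\xi+\nu)^{-1}$, and $M(\partial_t^{-1})$ is multiplication by $M(z_\xi)$. If $\nu>1/(2r)$, then $z_\xi\in B(r,r)$. For such $\nu$ and $M\in\Hc(B(r,r))$, the operator $\partial_tM(\partial_t^{-1})+\A$, always understood as its closure, is invertible. Its inverse is multiplication by
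\begin{equation}\label{eq:sol}
 \bigl(z_\xi^{-1}M(z_\xi)+\A\bigr)^{-1},\qquad\text{which has norm at most }1/c .
\end{equation}
This is Picard's solution theory; see \cite{Pic} or \cite[Theorem 6.2.1 and its proof]{STW} for $\ell=0$. Conjugation with $\partial_t^\ell$ gives the other values of $\ell$.

\section{Preliminary results}\label{sec:pre}

We use three standard facts.
\begin{itemize}
\item[(F1)] If $T$ is bounded, $\Re T\ge c>0$ and $S$ is skew-selfadjoint (possibly $0$), then $T+S$ is invertible and $\|(T+S)^{-1}\|\le1/c$. Indeed, $T+S$ and its adjoint are both bounded below by $c$.
\item[(F2)] If $T$ is bounded and $\Re T\ge0$, then $\ker T=\ker T^*=(\ran T)^\perp$. Indeed, either of $Tu=0$ and $T^*u=0$ gives $\langle u,(\Re T)u\rangle=0$, and hence $(T+T^*)u=0$.
\item[(F3)] A bounded sequence in $\Hi(U)$ has a subsequence that converges in $\Hw(U)$. This is Montel's theorem, applied by a diagonal argument to the matrix entries in an orthonormal basis.
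\end{itemize}

\begin{defn}
For $T\in L(H)$ with $T_{22}$ invertible, put
\begin{align*}
 \mu_1(T)&:=T_{11}-T_{12}T_{22}^{-1}T_{21},& \mu_2(T)&:=T_{22}^{-1},\\
 \mu_3(T)&:=T_{22}^{-1}T_{21},& \mu_4(T)&:=T_{12}T_{22}^{-1},
\end{align*}
and $\wh T:=\begin{pmatrix}\mu_1(T)&\mu_4(T)\\-\mu_3(T)&\mu_2(T)\end{pmatrix}$. For $\gamma>0$ put
\[
 \B_\gamma:=\bigl\{T\in L(H):\ \Re\langle u,Tu\rangle\ge\gamma(|u|^2+|Tu|^2)\text{ for all }u\in H\bigr\}.
\]
\end{defn}

If $\Re T\ge\alpha>0$ and $\|T\|\le\beta$, then $T\in\B_\gamma$ with $\gamma=\alpha/(1+\beta^2)$. Solving the second row of $Tu=v$ for $u_2$ shows that
\begin{equation}\label{eq:swap}
 T(u_1,u_2)=(v_1,v_2)\iff \wh T(u_1,v_2)=(v_1,u_2).
\end{equation}

\begin{lem}\label{lem:pivot}
\textup{(i)} The map $T\mapsto\wh T$ is an involution.

\textup{(ii)} The set $\B_\gamma$ is bounded by $1/\gamma$ and closed under weak limits. If $T\in\B_\gamma$, then $T$ and $T_{22}$ are invertible and $\wh T\in\B_\gamma$.

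\textup{(iii)} If $T,D\in L(H)$, $D_{12}=0$, and $T_{22}$ and $D_{22}$ are invertible, then
\begin{align*}
 \mu_1(TD)&=\mu_1(T)D_{11},& \mu_2(TD)&=D_{22}^{-1}\mu_2(T),\\
 \mu_3(TD)&=D_{22}^{-1}\bigl(\mu_3(T)D_{11}+D_{21}\bigr),& \mu_4(TD)&=\mu_4(T).
\end{align*}
\end{lem}

\begin{proof}
For (i), apply \eqref{eq:swap} twice. In (ii), the bound follows from the Cauchy--Schwarz inequality, closedness from weak lower semicontinuity of the norm, and invertibility from (F1). Exchanging $u_2$ and $v_2$ changes neither $\Re\langle u,v\rangle$ nor $|u|^2+|v|^2$, so $\wh T\in\B_\gamma$ by \eqref{eq:swap}. For (iii), insert $(TD)_{i1}=T_{i1}D_{11}+T_{i2}D_{21}$ and $(TD)_{i2}=T_{i2}D_{22}$.
\end{proof}

\begin{lem}\label{lem:static}
Let $T_n,T\in L(H)$ with $\Re T_n\ge c>0$, $T_{22}$ invertible and $\wh T_n\wto\wh T$. Then $\Re T\ge c$ and $(T_n+\A)^{-1}\wto(T+\A)^{-1}$.
\end{lem}

\begin{proof}
Let $u\in H$ and $v:=Tu$. By \eqref{eq:swap}, $(v_1^n,u_2^n):=\wh T_n(u_1,v_2)\wto(v_1,u_2)$, and $u^n:=(u_1,u_2^n)$ satisfies $T_nu^n=(v_1^n,v_2)$. Hence
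\begin{equation}\label{eq:energy}
 u^n\wto u,\qquad T_nu^n\wto Tu,\qquad
 \langle u^n,T_nu^n\rangle=\langle u_1,v_1^n\rangle+\langle u_2^n,v_2\rangle\to\langle u,Tu\rangle .
\end{equation}
Thus $\Re\langle u,Tu\rangle\ge c\liminf|u^n|^2\ge c|u|^2$.

Now let $f\in H$ and $w^n:=(T_n+\A)^{-1}f$. Then $|w^n|\le|f|/c$, and by \eqref{eq:swap}
\[
 \wh T_n(w_1^n,f_2)=(f_1-Aw_1^n,\,w_2^n).
\]
The weakly convergent sequence $(\wh T_n)_n$ is bounded, so $(w_1^n)_n$ is bounded in $\operatorname{dom}A$. Every subsequence therefore has a further one along which $w^n\wto w$, $Aw_1^n\wto Aw_1$ and, by compactness, $w_1^n\to w_1$ in norm. In the limit, $\wh T(w_1,f_2)=(f_1-Aw_1,w_2)$. By \eqref{eq:swap} this means $w=(T+\A)^{-1}f$, so the whole sequence converges weakly to this vector.
\end{proof}

\section{The compactness theorem for evolutionary equations}\label{sec:main}

A sequence of invertible operators \emph{$G$-converges} to an invertible operator if the inverses converge in the weak operator topology.

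\begin{defn}
A sequence $(M_n)_n$ of $L(H)$-valued functions satisfies \textbf{(P)} if there are $\eps,r,c>0$ such that
\begin{itemize}
\item $(M_n)_n$ is bounded in $\Hi(B(0,\eps))\cap\Hc(B(r,r))$;
\item for all $n$, $\ran M_n(0)=\ran M_1(0)$ and $M_n(0)\ge c$ on this range.
\end{itemize}
It satisfies \textbf{(C)} if $Z+H_2$ is closed, where $Z:=\ker M_1(0)$.
\end{defn}

Together with our standing assumption on $\A$, (P) is condition (P2) of \cite{W16} with the compatibility condition (ii) omitted. Under (P), letting $z\downarrow0$ in $\Re M_n(z)\ge cz$ gives $\Re M_n(0)\ge0$. By (F2), every $M_n(0)$ has kernel $Z$ and a range that is dense in $Z^\perp$. Hence
\begin{equation}\label{eq:M0}
 \langle u,M_n(0)u\rangle\ge c\dist(u,Z)^2\qquad(u\in H).
\end{equation}
In particular, $M_n(0)$ is selfadjoint with range $Z^\perp$.

\begin{thm}\label{thm:main}
Assume \textup{(P)} and \textup{(C)}. Then there are $\eps',r'>0$ and a subsequence $(M_{n_k})_k$ with the following properties.
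\begin{itemize}
\item[\textup{(a)}] The limits $\eta_j:=\lim_k\mu_j(M_{n_k}(\cdot))$ exist. For $j=1,3,4$ the singularities at $0$ are removable and the convergence is in $\Hw(B(0,\eps'))$. For $j=2$ it is in $\Hw(U)$ for every open $U\subset\subset B(0,\eps')\setminus\{0\}$.
\item[\textup{(b)}] The function
\[
 N:=\begin{pmatrix}\eta_1+\eta_4\eta_2^{-1}\eta_3&\eta_4\eta_2^{-1}\\ \eta_2^{-1}\eta_3&\eta_2^{-1}\end{pmatrix}
\]
is defined for $0<|z|<\eps'$ and extends to an element of $\Hi(B(0,\eps'))\cap\Hc(B(r',r'))$.
\item[\textup{(c)}] For all $\nu>\nu_0:=1/(2r')$ and $\ell\in\mathbb Z$, the operators $\partial_tM_{n_k}(\partial_t^{-1})+\A$ $G$-converge to $\partial_tN(\partial_t^{-1})+\A$ in $H_{\nu,\ell}(\R;H)$.
\item[\textup{(d)}] $\ran N(0)=\ran M_1(0)$.
\end{itemize}
\end{thm}

The conclusion of \cite[Theorem 4.5]{W16} is the case $\ell=-1$, with some $c'>0$ in place of $c$ in (b).

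\begin{proof}
\emph{Step 1: construction of $N$.} Lemma~\ref{lem:fac} gives a factorization
\[
 M_n(z)=K_n(z)D(z),\qquad D(z)=\lambda^{-1}P+zQ\qquad(|z|<\eps').
\]
Here the $K_n$ are holomorphic with values in one set $\B_\gamma$, $\lambda>0$, and $Q=1-P$ is a bounded projection onto $Z$ that leaves $H_2$ invariant. Thus $D_{12}=0$, and $D_{22}(z)^{-1}=\lambda P_{22}+z^{-1}Q_{22}$ for $z\ne0$.

By Lemma~\ref{lem:pivot}(ii) and (F3) we may pass to a subsequence, not relabelled, along which $\wh K_n\to L$ in $\Hw(B(0,\eps'))$. The values of $L$ lie in $\B_\gamma$. So $K:=\wh L$ is holomorphic with values in $\B_\gamma$, and $\wh K_n\to L=\wh K$. We define
\[
 N:=KD\in\Hi(B(0,\eps')).
\]

\emph{Step 2: the four limits.} Since $D$ does not depend on $n$, Lemma~\ref{lem:pivot}(iii) shows that $\mu_j(M_n)\to\eta_j:=\mu_j(N)$ in $\Hw(U)$ for every $U$ as in (a). The formula in (b) is Lemma~\ref{lem:pivot}(i) for $N(z)$.

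Lemma~\ref{lem:pivot}(iii) also shows that $\mu_1(M_n)$ and $\mu_4(M_n)$ are uniformly bounded on the punctured disc. The functions $z\mapsto M_n(\bar z)^*$ satisfy (P) and (C) as well, and $\mu_3(T)=\mu_4(T^*)^*$. So, after decreasing $\eps'$, the functions $\mu_3(M_n)$ are uniformly bounded too. For $j=1,3,4$ the singularities of $\mu_j(M_n)$ and $\eta_j$ at $0$ are therefore removable, and the maximum principle extends the convergence to the full disc. This proves (a).

\emph{Step 3: coercivity and $G$-convergence.} Let $r':=\min\{r,\eps'/2\}$ and $z\in B(r',r')$. By Lemma~\ref{lem:pivot}(iii) with the factor $z^{-1}D(z)$, the operators $T_n:=z^{-1}M_n(z)$ and $T:=z^{-1}N(z)$ satisfy $\wh T_n\wto\wh T$. Lemma~\ref{lem:static} yields
\[
 \Re z^{-1}N(z)\ge c,\qquad (z^{-1}M_n(z)+\A)^{-1}\wto(z^{-1}N(z)+\A)^{-1}.
\]
The inequality completes (b). The convergence gives (c), by \eqref{eq:sol} and dominated convergence in $\xi$.

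\emph{Step 4: the range.} As $K(0)$ is invertible, $N(0)=\lambda^{-1}K(0)P$ has closed range and kernel $Z$. Letting $z\downarrow0$ in $\Re N(z)\ge cz$ gives $\Re N(0)\ge0$. By (F2), $\ran N(0)=Z^\perp=\ran M_1(0)$.
\end{proof}

The rest of this section concerns the role of (C) and is not used in the proof above. We first show that (C) is needed even to formulate (a). The argument belongs to the theory of compatible subspaces of Corach, Maestripieri and Stojanoff \cite[Section 6]{CMS}.

\begin{prop}\label{prop:nec}
Assume \textup{(P)}. If $\mu_3(M_n(\cdot))$ extends holomorphically to $0$ for some $n$, then \textup{(C)} holds.
\end{prop}

\begin{proof}
Let $X$ be the value at $0$ and $T:=M_n(0)$, so that $T_{22}X=T_{21}$. Put $Fu:=(u_1,-Xu_1)$. Then $TF$ maps into $H_1$ and $1-F$ maps into $H_2$. Hence $TF=F^*TF$ is selfadjoint, and so $TF=F^*T$. This operator vanishes on $H_2$ and on $Z$. Conversely, $TFu=0$ implies $u=Fu+(1-F)u\in Z+H_2$. Thus $Z+H_2=\ker TF$ is closed.
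\end{proof}

The proof of \cite[Theorem 4.5]{W16} uses the identity $\ran M_n(0)=\ran M_n(0)_{11}\oplus\ran M_n(0)_{22}$; see also \cite[Theorem 6.6 and Lemma 6.8]{W16}. This identity gives $Z=(Z\cap H_1)\oplus(Z\cap H_2)$, and hence (C). The next example shows that (P2) does not imply (C), and that analyticity of the limit can then fail.

\begin{exa}[Closedness condition fails]\label{exa}
Let $H_1=L_2(0,1)$ and $H_2=L_2(0,1)\oplus\C$, with any $A$ as in Section~\ref{sec:set}. Put $g_n(x):=e^{2\pi inx}$ and $M_n(z):=E+zB_n$, where
\[
 E:=\begin{pmatrix}1-x&\sqrt{x(1-x)}&0\\ \sqrt{x(1-x)}&x&0\\0&0&0\end{pmatrix},\qquad
 B_n\begin{pmatrix}u\\v\\w\end{pmatrix}:=\begin{pmatrix}u\\ v+\frac12wg_n\\ w+\frac12\langle g_n,v\rangle\end{pmatrix}.
\]
Then $E$ is an orthogonal projection and $B_n=B_n^*\ge\frac12$, so (P) holds with $c=\frac12$. The compatibility condition of \cite{W16} holds because $M_n'(0)$ is selfadjoint. For $\Re z>0$ set
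\[
 a(z):=1-\frac14\int_0^1\frac{dx}{1+x/z}=1-\frac z4\log\Bigl(1+\frac1z\Bigr),\qquad
 N(z):=E+z\diag(1,1,a(z)).
\]
Note that $|a(z)-1|\le\frac14$. Fix $z$ and let $T_n:=z^{-1}M_n(z)$ and $T:=z^{-1}N(z)$. Given $(u,v,w)\in H$, put
\[
 w_n:=w-\frac{\langle g_n,v\rangle}{2a(z)},\qquad v_n:=v-\frac{w_ng_n}{2(1+x/z)}.
\]
Since $g_n\wto0$, we have $(v_n,w_n)\wto(v,w)$. The vectors $T_n(u,v_n,w_n)$ and $T(u,v,w)$ have the same $H_2$-component, and their $H_1$-components differ by $z^{-1}\sqrt{x(1-x)}\,(v_n-v)\wto0$. By \eqref{eq:swap}, $\wh T_n\wto\wh T$. As in Step~3, the whole sequence $G$-converges to $\partial_tN(\partial_t^{-1})+\A$.

By \eqref{eq:sol} and the identity theorem, the $G$-limit determines its material law. The last entry of $N$ is $z-\frac14z^2\log(1+z)+\frac14z^2\log z$. Hence no subsequence has an effective law that is analytic at $0$.
\end{exa}

\begin{rem}
Under (P) alone, the conclusions that concern only $B(r,r)$ remain true; compare \cite{BSW}. On each compact subset of $B(r,r)$, the operators $z^{-1}M_n(z)$ lie in one set $\B_\gamma$. Use them in place of $K_n(z)$, with $D(z)=z$ and a diagonal subsequence. The proof above then gives a holomorphic $N$ on $B(r,r)$ that satisfies the formula in (b) and the display in Step~3.

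To see that $N$ is bounded, let $q:=|\langle u,M_n(z)u\rangle|$, so that $q\ge c|z||u|^2$. With constants independent of $n$, $z$ and $u$, we have $\|M_n(z)-M_n(0)\|\le C_0|z|$, and hence $\langle u,M_n(0)u\rangle\le C_1q$. As $M_n(0)\ge0$, it follows that $|M_n(z)u|^2\le C_2q$. By \eqref{eq:energy} this inequality passes to $N(z)$, whence $\|N(z)\|\le C_2$. Thus $N\in\Hc(B(r,r))$, and (c) holds with $r'=r$.
\end{rem}

\section{Applications}\label{sec:app}

Let $\A$ be any skew-selfadjoint operator whose restriction to $(\ker\A)^\perp$ has compact resolvent. It has the form required in Section~\ref{sec:set}, with $H_2=\ker\A$. So Theorem~\ref{thm:main} applies to every sequence satisfying (P) for which $Z+\ker\A$ is closed. This is the corresponding version of \cite[Corollary 4.7]{W16}.

The closedness condition holds in all three applications of \cite[Section 5]{W16}. For the heat equation, $Z$ is the space of heat fluxes, which contains $\ker\A$. For Maxwell's equations with strictly positive $M_n(0)$, we have $Z=\{0\}$. For thermopiezoelectricity, $Z$ is either $\{0\}$ or the heat flux component, and $\ker\A$ is an orthogonal sum of closed subspaces of the six components.

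\section{An auxiliary result on $0$-analytic material laws}\label{sec:aux}

It remains to prove the factorization used in Step~1.

\begin{lem}\label{lem:fac}
Assume \textup{(P)} and \textup{(C)}. There are $\lambda,\gamma,\eps'>0$, a bounded projection $Q=1-P$ onto $Z$ with $QH_2\subseteq H_2$, and holomorphic functions $K_n\colon B(0,\eps')\to\B_\gamma$ such that
\[
 M_n(z)=K_n(z)(\lambda^{-1}P+zQ)\qquad(|z|<\eps',\ n\in\mathbb N).
\]
\end{lem}

\begin{proof}
By (C), the closed subspace $\bigl(H_2\ominus(Z\cap H_2)\bigr)\oplus(Z+H_2)^\perp$ is an algebraic complement of $Z$. The projection $Q$ onto $Z$ along it is bounded by the closed graph theorem, and $QH_2=Z\cap H_2$. With $P:=1-Q$ and $\lambda>0$ to be chosen, put
\[
 K_n(z):=M_n(z)(\lambda P+z^{-1}Q).
\]
Since $M_n(0)Q=0$, the Schwarz lemma shows that $(K_n)_n$ is bounded in $\Hi(B(0,\eps))$. Moreover, $K_n(0)=\lambda M_n(0)+M_n'(0)Q$.

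For $v\in Z$, letting $z\downarrow0$ in $\Re\langle v,z^{-1}M_n(z)v\rangle\ge c|v|^2$ gives $\Re\langle v,M_n'(0)v\rangle\ge c|v|^2$. Let $C:=\sup_n\|M_n'(0)\|$, which is finite by Cauchy's estimate, and $p:=1+\|P\|$. As $P$ vanishes on $Z$, we have $|Pu|\le p\dist(u,Z)$. Choose $\lambda:=\frac12p^2(1+C^2/c^2)$. By \eqref{eq:M0} and Young's inequality,
\begin{align*}
 \Re\langle u,K_n(0)u\rangle
 &\ge\lambda cp^{-2}|Pu|^2-C|Pu||Qu|+c|Qu|^2\\
 &\ge\frac c2\bigl(|Pu|^2+|Qu|^2\bigr)\ge\frac c4|u|^2 .
\end{align*}
Let $\beta:=\sup_n\sup_{|z|<\eps}\|K_n(z)\|$. By the Schwarz lemma again, $\|K_n(z)-K_n(0)\|\le2\beta|z|/\eps$. So $\Re K_n(z)\ge c/8$ on a disc $B(0,\eps')$ that does not depend on $n$. On this disc, $K_n(z)\in\B_\gamma$ with $\gamma:=c/(8(1+\beta^2))$.
\end{proof}

\end{document}
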